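\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\RP}{\mathbb{RP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sphere}{\mathbb{S}}

\title[Computer-free bounds on simplex-avoiding sets]{Computer-free bounds on simplex-avoiding sets\\ in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Czifra, D\'ucz, Madarasi, Varga and Zs\'amboki recently showed, by a computer-verified linear program, that a measurable subset of $\Sphere^2$ with no orthonormal basis occupies at most $7/11$ of the sphere. We prove the same bound by hand, using a union bound and a two-case counting lemma about the regular tetrahedron.

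The same authors bound the density of planar sets with no unit equilateral triangle by $9/16$. We do not recover that second bound, but we obtain $7/12$ from five points.
\end{abstract}

\maketitle

\section{Introduction}

We consider two problems that ask how large a measurable set can be if it contains no copy of a given three-point configuration.

In the first, the configuration is an orthonormal basis of $\R^3$. Write $\sigma$ for the uniform probability measure on $\Sphere^2$, and $m_\perp(\Sphere^2)$ for the supremum of $\sigma(A)$ over measurable sets $A$ containing no such basis. Testing $A$ against one random basis shows that $m_\perp(\Sphere^2)\le 2/3$. Our main purpose is to give a short proof of the following theorem of Czifra, D\'ucz, Madarasi, Varga and Zs\'amboki~\cite[Theorem~1.1]{CDMVZ}.

\begin{theorem}\label{thm_sphere}
The spherical problem satisfies
\[
m_\perp(\Sphere^2)\le \frac{7}{11}.
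\]
\end{theorem}

The only earlier proof known to us is the original one. It rests on a linear program with more than fifteen thousand variables, whose dual solution is checked by computer. Lower bounds were given by Perez~\cite{Perez} and by Williams and Constantin~\cite{WC}, who reach $0.6049\ldots$. For higher dimensions, see~\cite{COSV,Zakharov}.

In the second problem, the configuration is a unit equilateral triangle. Write $m_\Delta(\R^2)$ for the supremum of the upper Banach densities of measurable planar sets containing no such triangle. Here we fall short of the known result. The computer-assisted bound of~\cite[Theorem~1.2]{CDMVZ} is $9/16=0.5625$, and we prove only the following.

\begin{theorem}\label{thm_plane}
The planar problem satisfies
\[
m_\Delta(\R^2)\le \frac{7}{12}\approx 0.58333.
\]
\end{theorem}

This improves the bound $5/8$ proved by hand in~\cite{CDMVZ}, as well as the earlier bound $0.64355$ of~\cite{COSV}.

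Both proofs place a finite configuration, called a \emph{probe}, at random, and use the fact that congruent parts of it have the same statistics. This idea underlies the geometric fractional chromatic number method of Ambrus, Csisz\'arik, Matolcsi, Varga and Zs\'amboki~\cite{ACMVZ}, and its probabilistic form comes from~\cite{DoubleCap}. We use no result of those papers or of~\cite{CDMVZ}.

Section~\ref{sec:overview} outlines the spherical argument. Sections~\ref{sec:projective} and~\ref{sec:euclidean} set up the random placements, and Sections~\ref{sec:sphere} and~\ref{sec:plane} prove the two theorems.

\section{The argument: an informal overview}\label{sec:overview}

Color the avoiding set red and its complement blue. Every orthonormal basis has a blue vector, so the blue measure is at least $1/3$. If it is close to $1/3$, then few bases have a second blue vector, and few orthogonal pairs are blue.

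We estimate in two ways how often three points on a great circle are all red. If the pole of the circle is blue, then all three points are red unless a blue orthogonal pair appears. This gives a probability of at least roughly $1/3$. On the other hand, a regular tetrahedron determines twelve such triples, and at most two of them are red unless a blue orthogonal pair appears. This gives a probability of at most roughly $1/6$. Keeping track of the errors yields $7/11$.

\section{Probes in the projective plane}\label{sec:projective}

Let $A\subseteq\Sphere^2$ be measurable and contain no orthonormal basis. The set $A\cup(-A)$ has the same property, because signs can be changed in a basis. We may therefore assume that $A=-A$. Put $\beta=1-\sigma(A)$.

We represent points of $\RP^2$ by nonzero vectors, and call three mutually orthogonal points a \emph{frame}. Choose $\rho\in O(3)$ according to Haar measure. Color the point $x$ \emph{red} if $\rho x/|x|\in A$, and \emph{blue} otherwise. Each point is blue with probability $\beta$, and no frame is entirely red.

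Since $O(3)$ is transitive on ordered frames and Haar measure is invariant, the numbers
\[
p=\Pr(x,y\text{ are blue and }z\text{ is red}),\qquad
q=\Pr(x,y,z\text{ are blue})
\]
are the same for every ordered frame $(x,y,z)$. In particular, two orthogonal points are both blue with probability $p+q$. A frame has exactly two blue points with probability $3p$, three with probability $q$, and one otherwise. Its expected number of blue points is therefore
\begin{equation}\label{eq:mean}
3\beta=1+3p+2q.
\end{equation}

\begin{lemma}\label{lem:pole}
Three points represented by coplanar vectors are all red with probability at least $\beta-3(p+q)$.
\end{lemma}

\begin{proof}
Take a point $w$ orthogonal to all three. It is blue with probability $\beta$. For each of the three points, the probability that both it and $w$ are blue is $p+q$. Remove these three events from the event that $w$ is blue.
\end{proof}

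\section{Probes in the Euclidean plane}\label{sec:euclidean}

This section is needed only for Theorem~\ref{thm_plane}. The upper Banach density $\overline d(A)$ of a measurable set $A\subseteq\R^2$ is the largest limit of $|A\cap Q|/|Q|$ along sequences of axis-parallel squares $Q$ whose side length tends to infinity.

\begin{lemma}\label{lem:euclidean}
Let $A\subseteq\R^2$ be measurable and contain no unit equilateral triangle, and let $X\subseteq\R^2$ be finite. There is a random red--blue coloring of $X$ in which each point is red with probability $\overline d(A)$, congruent pairs have the same color distribution, and no unit equilateral triangle is entirely red.
\end{lemma}

\begin{proof}
Given a square $Q$ of side $L$, choose $R\in O(2)$ and $t\in Q$ uniformly and independently, and color $x$ red if $Rx+t\in A$. No unit equilateral triangle is red. For fixed $R_0\in O(2)$ and $v\in\R^2$, the substitution $(R,t)\mapsto(RR_0,\,t+Rv)$ changes the law of $(R,t)$ by $O(|v|/L)$ in total variation. Hence, up to errors $O_X(1/L)$, each point of $X$ is red with probability $|A\cap Q|/|Q|$ and congruent pairs have the same color distribution. Now let $Q$ run through squares realizing $\overline d(A)$, and pass to a subsequence along which the law of the coloring of $X$ converges.
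\end{proof}

\section{Orthonormal basis-avoiding sets on the sphere}\label{sec:sphere}

We now prove Theorem~\ref{thm_sphere}. Start from the regular tetrahedron
\begin{align*}
v_1&=(1,1,1), & v_2&=(1,-1,-1),\\
v_3&=(-1,1,-1), & v_4&=(-1,-1,1).
\end{align*}
These vectors sum to zero, with $v_i\cdot v_i=3$ and $v_i\cdot v_j=-1$ for $i\ne j$. Throughout, $\{i,j,k,l\}=\{1,2,3,4\}$, and $ij|kl$ denotes one of the three \emph{pairings} of this set. Our probe consists of the four points $v_i$ and the projective points
\[
z_{ij|kl}=v_i+v_j,\qquad y_{ij}=y_{ji}=v_k-v_l,\qquad u_{ij}=v_i+3v_j .
\]
The first two expressions are well defined up to sign. There are three points $z$, six points $y$ and twelve points $u$.

The points $z$ are the coordinate axes, so they form a frame. The inner products above show that
\[
F_{ij|kl}=\{z_{ij|kl},\,y_{ij},\,y_{kl}\}
\qquad\text{and}\qquad
F_{ij}=\{v_i,\,y_{ij},\,u_{ij}\}
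\]
are frames as well. Finally, $u_{ij}+u_{kl}=-2(v_i+v_k)$, so each of the twelve triples
\[
\{u_{ij},\ u_{kl},\ z_{ik|jl}\}
\]
is coplanar. We call these the \emph{flat triples}.

The configuration is not new. The points $v,y,z$ are the thirteen rays of Yu and Oh~\cite{YuOh}, and the points $u$ complete their orthogonal pairs to frames. Vectors of the same kinds appear in Conway and Kochen's proof of the Kochen--Specker theorem~\cite{KS}; see~\cite{Peres}. We arrived at the configuration by symmetrizing the fifteen-point probe of~\cite{CDMVZ}. Thirteen of those fifteen points lie in our probe, and the other two are poles of flat triples. What we add is the following way of counting.

\begin{definition}
Given a red--blue coloring of the probe, assign \emph{costs} to frames as follows.
\begin{itemize}
\item Each of the three frames $F_{ij|kl}$ costs $2$ if at least two of its points are blue, and $0$ otherwise.
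\item Each of the twelve frames $F_{ij}$ costs $2$ if $v_i,y_{ij}$ are blue and $u_{ij}$ is red, costs $1$ if all three are blue, and costs $0$ otherwise.
\end{itemize}
Let $C$ be the total cost, and let $T$ be the number of entirely red flat triples.
\end{definition}

\begin{lemma}\label{lem:count}
If no frame of the probe is entirely red, then $T\le C+2$.
\end{lemma}

\begin{proof}
Let $b_i$ be the indicator that $v_i$ is blue, and $r_{ij}$ the indicator that $u_{ij}$ is red. From the frame $F_{ij}$ we read off that
\begin{equation}\label{eq:local}
\begin{aligned}
&\text{if $y_{ij}$ is red, then } r_{ij}\le b_i;\\
&\text{if $y_{ij}$ is blue, then $F_{ij}$ costs } b_i(1+r_{ij}).
\end{aligned}
\end{equation}

We split both $T$ and $C$ among the three pairings. For $P=ij|kl$, let $T_P$ count the red flat triples that contain one of $u_{ij},u_{ji}$ and one of $u_{kl},u_{lk}$. Let $C_P$ be the total cost of $F_P,F_{ij},F_{ji},F_{kl},F_{lk}$, and put $D_P=T_P-C_P$. Writing
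\[
M=12|34,\qquad N=13|24,\qquad N'=14|23,
\]
we must show that $D_M+D_N+D_{N'}\le2$.

If all three axes are blue, then $T=0$ and we are done. They are not all red, so after relabeling we may assume that $z_M$ has one color and $z_N,z_{N'}$ have the other.

\medskip
\emph{Case 1: $z_M$ is red, and $z_N,z_{N'}$ are blue.}
Here $T_M=0$. The frame $F_M$ forces $y_{12}$ or $y_{34}$ to be blue, so~\eqref{eq:local} gives
\[
D_M\le-\min(b_1+b_2,\ b_3+b_4).
\]
Next, $T_N=r_{13}r_{24}+r_{31}r_{42}\le2$. If $y_{13}$ or $y_{24}$ is blue, then $F_N$ costs $2$ and $D_N\le0$. Otherwise $T_N\le b_1b_2+b_3b_4$ by~\eqref{eq:local}. In either event $D_N\le b_1b_2+b_3b_4$, and the same holds for $N'$. Thus
\[
D_M+D_N+D_{N'}\le 2(b_1b_2+b_3b_4)-\min(b_1+b_2,\ b_3+b_4).
\]
The right side equals $2$ if every $b_i$ is $1$. Otherwise its first term is already at most $2$.

\medskip
\emph{Case 2: $z_M$ is blue, and $z_N,z_{N'}$ are red.}
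Now $T_N=r_{13}r_{42}+r_{31}r_{24}$, and we claim that
\begin{equation}\label{eq:N}
D_N\le |b_1+b_3-b_2-b_4|-b_1b_4-b_2b_3 .
\end{equation}
The frame $F_N$ forces $y_{13}$ or $y_{24}$ to be blue. If both are, then $C_N\ge2+\sum_i b_i$, so $D_N\le-\sum_i b_i$ and~\eqref{eq:N} holds. If not, we may assume by symmetry that $y_{13}$ is blue and $y_{24}$ is red. Then $r_{42}\le b_4$ and $r_{24}\le b_2$, and hence
\begin{align*}
r_{13}r_{42}-b_1(1+r_{13})&\le b_4-b_1-b_1b_4,\\
r_{31}r_{24}-b_3(1+r_{31})&\le b_2-b_3-b_2b_3.
\end{align*}
(In the first line, the right side is $b_4$ if $b_1=0$ and $-1$ if $b_1=1$. The second line is analogous.) By~\eqref{eq:local}, adding the two lines proves~\eqref{eq:N}.

Exchanging $3$ and $4$ in~\eqref{eq:N} gives a bound for $D_{N'}$. Put
\[
s=(b_1+b_2)(b_3+b_4),\qquad \kappa=\max(|b_1-b_2|,\ |b_3-b_4|)\in\{0,1\}.
\]
Since $|x+y|+|x-y|=2\max(|x|,|y|)$, the two bounds add up to
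\[
D_N+D_{N'}\le 2\kappa-s .
\]
It remains to show that $D_M\le s+2-2\kappa$, where
\[
T_M=(r_{12}+r_{21})(r_{34}+r_{43})\le4 .
\]
If $y_{12}$ and $y_{34}$ are red, then $T_M\le s$ by~\eqref{eq:local}, which suffices. Otherwise $F_M$ costs $2$, so $D_M\le2$, which suffices when $\kappa=0$. When $\kappa=1$, we may assume by symmetry that $b_1=1$ and $b_2=0$. If $r_{12}+r_{21}\le1$, then $T_M\le2\le C_M$. If $r_{12}=r_{21}=1$, then the frame $F_{21}$ forces $y_{12}$ to be blue, so $F_{12}$ also costs $2$ and $T_M\le4\le C_M$. In both situations $D_M\le0\le s$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sphere}]
Color the probe at random as in Section~\ref{sec:projective}. By the definition of the costs,
\[
\E C=3\cdot2(3p+q)+12(2p+q)=42p+18q .
\]
With probability $q$ all three axes are blue, and then $T=0\le C$. Otherwise $T\le C+2$ by Lemma~\ref{lem:count}. Combining this with Lemma~\ref{lem:pole} for the twelve flat triples, we get
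\[
12\beta-36(p+q)\le \E T\le 42p+18q+2(1-q).
\]
By~\eqref{eq:mean}, this says that
\[
12\beta\le 2+26(3p+2q)=2+26(3\beta-1).
\]
Therefore $\beta\ge4/11$, and $\sigma(A)\le7/11$.
\end{proof}

\section{Unit equilateral triangles in the plane}\label{sec:plane}

The alternating strips of Erd\H{o}s et al.~\cite{EGMRSS} show that $m_\Delta(\R^2)\ge1/2$. For an upper bound we use two shapes taken from the Moser spindle~\cite{Moser}: a rhombus, and a triangle with sides $1,\sqrt3,\sqrt3$. Triangle inequalities for the probability of a color change are a familiar tool, used for example in Polymath16~\cite{Polymath}.

\begin{proof}[Proof of Theorem~\ref{thm_plane}]
Let $A$ be measurable with no unit equilateral triangle, and put $\delta=\overline d(A)$. Apply Lemma~\ref{lem:euclidean} to the five points
\[
a_\pm=\bigl(\pm\tfrac12,\,0\bigr),\qquad
c_\pm=\bigl(0,\,\pm\tfrac{\sqrt3}{2}\bigr),\qquad
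e=\bigl(0,\,\tfrac{\sqrt{11}}{2}\bigr).
\]
For $r\in\{1,\sqrt3\}$, let $d(r)$ be the probability that two probe points at distance $r$ have different colors. Such a pair is red with probability $\delta-d(r)/2$ and blue with probability $1-\delta-d(r)/2$.

Both $a_+a_-c_+$ and $a_+a_-c_-$ are unit equilateral triangles. So if $a_+,a_-$ are red, then $c_+,c_-$ are blue, and hence
\[
\delta-\tfrac12d(1)\le 1-\delta-\tfrac12d(\sqrt3).
\]
If $a_+$ and $a_-$ differ in color, then $e$ differs from one of them. As $|e-a_\pm|=\sqrt3$, this gives $d(1)\le2d(\sqrt3)$. At most two sides of the triangle $a_+a_-c_+$ join different colors, so $d(1)\le2/3$. Altogether,
\[
2\delta-1\le\frac{d(1)-d(\sqrt3)}{2}\le\frac{d(1)}{4}\le\frac16,
\]
which is $\delta\le7/12$.
\end{proof}

\section{Open Problems}

The first question left by this note is whether the planar bound $9/16$ of~\cite{CDMVZ} also has a short proof. We have not found one. The value conjectured there is $1/2$.

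On the sphere, Williams and Constantin~\cite{WC} conjecture that their construction of measure $0.6049\ldots$ is optimal. Our proof uses only two statistics of a random frame, and Lemma~\ref{lem:pole} discards every outcome in which the pole is red. It would be interesting to know whether a sharper form of that lemma leads below $7/11$ without a computer.

\begin{thebibliography}{99}

\bibitem{ACMVZ}
G.~Ambrus, A.~Csisz\'arik, M.~Matolcsi, D.~Varga, and P.~Zs\'amboki,
\emph{The density of planar sets avoiding unit distances},
Math. Program. \textbf{207} (2024), 303--327.

\bibitem{COSV}
D.~Castro-Silva, F.~M. de~Oliveira~Filho, L.~Slot, and F.~Vallentin,
\emph{A recursive Lov\'asz theta number for simplex-avoiding sets},
Proc. Amer. Math. Soc. \textbf{150} (2022), 3307--3322.

\bibitem{CDMVZ}
D.~Czifra, \'A.~D\'ucz, P.~Madarasi, D.~Varga, and P.~Zs\'amboki,
\emph{New bounds on simplex-avoiding sets in two dimensions},
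arXiv:2611.23097 (2026).

\bibitem{DoubleCap}
D.~Czifra, \'A.~D\'ucz, M.~Matolcsi, D.~Varga, and P.~Zs\'amboki,
\emph{Improved bounds for the double cap conjecture},
arXiv:2605.28709 (2026).

\bibitem{EGMRSS}
P.~Erd\H{o}s, R.~L. Graham, P.~Montgomery, B.~L. Rothschild, J.~Spencer, and E.~G. Straus,
\emph{Euclidean Ramsey theorems. I},
J. Combin. Theory Ser. A \textbf{14} (1973), 341--363.

\bibitem{KS}
S.~Kochen and E.~P. Specker,
\emph{The problem of hidden variables in quantum mechanics},
J. Math. Mech. \textbf{17} (1967), 59--87.

\bibitem{Moser}
L.~Moser and W.~Moser,
\emph{Solution to Problem 10},
Canad. Math. Bull. \textbf{4} (1961), 187--189.

\bibitem{Peres}
A.~Peres,
\emph{Quantum Theory: Concepts and Methods},
Kluwer, 1993.

\bibitem{Perez}
A.~Perez,
\emph{On generalizations of the double cap conjecture},
Research Science Institute report, MIT, 2019.

\bibitem{Polymath}
Polymath16,
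\emph{Probabilistic formulation of Hadwiger--Nelson problem},
Polymath wiki, 2018.

\bibitem{WC}
T.~Williams and A.~Constantin,
\emph{Maximal non-Kochen--Specker sets and a lower bound on the size of Kochen--Specker sets},
Phys. Rev. A \textbf{111} (2025).

\bibitem{YuOh}
S.~Yu and C.~H. Oh,
\emph{State-independent proof of Kochen--Specker theorem with 13 rays},
Phys. Rev. Lett. \textbf{108} (2012), 030402.

\bibitem{Zakharov}
D.~Zakharov,
\emph{Spherical sets avoiding orthonormal bases},
C. R. Math. Acad. Sci. Paris \textbf{363} (2025), 1351--1362.

\end{thebibliography}

\end{document}
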